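\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\ee{\mathrm{e}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title[Stable SDEs with White Noise Drift]{Existence and Triviality for SDEs with White Noise Drift Driven by Stable Processes}
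\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every $\alpha\in(1,2)$, the limit of the smooth approximations of the one-dimensional equation
\[
X_t=x_0+L_t+\int_0^t\xi(X_\tau)d\tau,\quad t\geq0,
\]
where $L$ is a symmetric $\alpha$-stable process and $\xi$ is spatial white noise. For $\alpha>3/2$ the approximations converge in law, without renormalization, to a unique weak solution, and this solution is not strong. For $\alpha\leq3/2$, which includes the critical case, they converge to $x_0+L$, whatever coupling constants are placed in front of the drift. The second result holds for general symmetric drifts of short range and gives a stable limit theorem for L\'evy flights in a random force field of arbitrary strength. It rests on a bound, uniform in the drift, for the product of the invariant density and the derivative of the scale function.
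\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the one-dimensional stochastic differential equation (SDE)
\begin{equation}\label{eq:SDE}
X_t=x_0+L_t+\int_0^tb(X_\tau)d\tau,\quad t\geq0,
\end{equation}
in which $L$ is a symmetric $\alpha$-stable process with $\alpha\in(1,2)$ and the drift $b$ is random and independent of $L$. Our main example is white noise, $b=\xi$. Then \eqref{eq:SDE} is the jump analogue of the Brox diffusion \cite{Brox}. As $\xi$ is only a distribution, we replace it by mollifications and ask what happens to the solutions when the mollification is removed.

Scaling suggests an answer. If $X$ solves \eqref{eq:SDE}, then $\lambda^{-1}X_{\lambda^\alpha t}$ solves an equation of the same form with the drift
\begin{equation}\label{eq:scaling}
x\mapsto\lambda^{\alpha-1}b(\lambda x).
\end{equation}
Hence a drift of regularity $\beta$ is subcritical, that is, small on small scales, if $\beta>1-\alpha$. For white noise $\beta=-1/2$, and the critical index is $\alpha=3/2$. We show that there is indeed a transition at this point and describe both sides of it.
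\begin{itemize}
\item If $3/2<\alpha<2$, the approximations converge in law to a limit that does not depend on the mollifier. The limit is the unique weak solution of a transformed equation (Theorem~\ref{th:exist}), and it is not a function of $L$ and $\xi$ (Theorem~\ref{th:nostrong}).
\item If $1<\alpha\leq3/2$, the approximations converge to $x_0+L$. This remains true if the mollified drifts are multiplied by arbitrary constants (Theorem~\ref{th:trivial}).
\end{itemize}

Both parts are proved through the scale function $\phi$. In the subcritical case we expand $\log\phi'$ to a finite order and estimate all terms by one induction. The other case is not perturbative. The drift may be arbitrarily strong, and for $\alpha=3/2$ even the first order term $\int_0^t\xi(x_0+L_\tau)d\tau$ is non-zero. Our main tool here is a deterministic inequality (Theorem~\ref{th:product}). For a diffusion on the line, the product of $\phi'$ and the density of the speed measure is constant. For \eqref{eq:SDE} neither factor is explicit, but we show that their product is bounded by a constant that does not depend on the drift. The product measures the sensitivity of the process to a local change of the drift, so the inequality leads to variance bounds at any strength of the disorder.

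We now describe earlier work, beginning with Brownian noise. The removal of the drift by a change of variables goes back to \cite{Zvonkin}. In dimension one, strong well posedness for drifts of regularity $\beta>-1/2$ was obtained in \cite{BC}, and Hu, L\^e and Mytnik \cite{HLM} proved that the equation for the Brox diffusion has a unique strong solution. Weak solutions for distributional drifts were constructed in \cite{FIR,DD,CC}. Hess-Childs and Rowan \cite{HR} recently gave time-dependent drifts in the plane for which the weak solution is unique but not strong.

For stable noise, our starting point is the work of Mytnik and Weinberger \cite{MW}. They proved weak well posedness of \eqref{eq:SDE} for finite measures in the Kato class $K_{\alpha-1}$ and strong well posedness in $K_\eta$ for $\eta<\alpha-1$, and they gave a drift of homogeneity $1-\alpha$ for which existence fails. For measures, the theory thus reaches the exponent given by scaling. For distributions it stops well before. Strong well posedness for $\beta>(1-\alpha)/2$ is due to \cite{ABM}; see \cite{CM} for weak solutions in all dimensions. The closest result to ours is that of Kremp and Perkowski \cite{KP}. They treated enhanced drifts with $\beta>(2-2\alpha)/3$ by paracontrolled calculus and solved the martingale problem for periodic white noise when $\alpha>7/4$. We know of no earlier result for white noise with $\alpha\leq7/4$, or on strong solvability for white noise with any $\alpha<2$.

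Finally, L\'evy flights in a random force field of short range were studied by Fogedby \cite{Fogedby}. A one-loop renormalization group computation for weak disorder led him to the critical dimension $2\alpha-2$, which equals one for $\alpha=3/2$. Corollary~\ref{cor:homog} confirms, for $d=1$, that the disorder is irrelevant at and above the critical dimension, and it does so without assuming that the disorder is weak. By comparison, the invariance principle of \cite{SZ} for Brownian motion with an isotropic random drift requires $d\geq3$ and small disorder. The homogenization result of \cite{CY} for stable-like processes concerns divergence-free drifts, which are constant in dimension one.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation and collects the known results that we use. The main results are stated in Section~\ref{sec:main}. Sections~\ref{sec:exist} and~\ref{sec:nostrong} treat the subcritical case. Section~\ref{sec:product} contains the proof of the deterministic inequality, and Section~\ref{sec:trivial} applies it to $\alpha\leq3/2$. The last two sections do not depend on Sections~\ref{sec:exist} and~\ref{sec:nostrong}.

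\subsection*{Convention for Constants}
The letters $C$ and $c$ stand for positive constants that may change from line to line. In Sections~\ref{sec:product} and~\ref{sec:trivial} they depend only on $\alpha$, and in particular never on the drift.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout the paper
\[
s=\alpha-1\in(0,1),\qquad \Theta_rg(x)=g(x+r)-g(x).
\]
We write $\mathcal C^\gamma(I)$ for the H\"older space on an interval $I$, and we identify functions on $\T=\R/\Z$ with periodic functions on $\R$. The symbols $\bP,\bE$ refer to the random drift and $\bbP,\bbE$ to the driving noise. Laws of processes are measures on the Skorokhod space.

\subsection{The Stable Process and its Generator}
The process $L$ has L\'evy measure $\nu(dr)=c_\alpha|r|^{-1-\alpha}dr$, and its generator $\Delta_\alpha$ has the symbol $-|k|^\alpha$. Let $\Pi$ be the jump measure of $L$ and set
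\[
\hat\Pi(d\tau,dr)=\Pi(d\tau,dr)-\one_{|r|\leq1}d\tau\,\nu(dr).
\]
By Fubini's theorem $\Delta_\alpha\phi=D\phi'$, where
\[
Dv(x)=\int_\R\Theta_rv(x)\sgn(r)\nu\big((|r|,\infty)\big)dr.
\]
The operator $D$ is antisymmetric, with symbol $i\sgn(k)|k|^s$. In the same way, the generator of the jumps of size at most one is $\phi\mapsto D_1\phi'$, where
\[
D_1v(x)=\int_{-1}^1\Theta_rv(x)J(r)dr,\qquad J(r)=\sgn(r)\nu\big((|r|,1]\big),\qquad|J(r)|\leq C|r|^{-1-s}.
\]
For a suitable $c>0$, the function $K(x)=c\sgn(x)|x|^{s-1}$ satisfies $DK=\delta_0$. Let $K_0$ be the product of $K$ and a fixed even, smooth function that equals one near zero and vanishes outside $[-1,1]$. We define $S$ by
\begin{equation}\label{eq:parametrix}
D_1K_0=\delta_0+S.
\end{equation}

\begin{lemm}\label{lem:kernel}
Let $0<\gamma<s$.
\begin{enumerate}[label=(\roman*)]
\item If $1/p=1-s+\gamma$, then $K_0$ and $S$ are compactly supported functions in $L^p$, and $\|\Theta_zK_0\|_{L^p}+\|\Theta_zS\|_{L^p}\leq C|z|^\gamma$.
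\item For $x\neq0$ we have $\int_{-1}^1|r|^{\gamma-1-s}|\Theta_rK_0(x)|dr\leq C|x|^{\gamma-1}\one_{|x|\leq2}$.
\end{enumerate}
\end{lemm}
The elementary proof is given in Appendix~\ref{app}.

\subsection{Equations with Continuous Coefficients}
Consider the equation
\begin{equation}\label{eq:general}
Y_t=y_0+\int_0^ta(Y_\tau)d\tau+\varsigma B_t+\int_0^t\int_\R\sigma(Y_{\tau-},r)\hat\Pi(d\tau,dr)
\end{equation}
in $\R^d$, where $B$ is a real Brownian motion independent of $L$ and $\varsigma\in\R^d$. The following facts are standard, see \cite[Sections 3.9, 4.5, 4.6, 4.8]{EK} and \cite[Theorem 2.3]{Kurtz11}.

\begin{prop}\label{prop:standard}
Let $a$ and $\sigma$ be continuous, with $|a|\leq C$ and $|\sigma(y,r)|\leq C|r|$.
\begin{enumerate}[label=(\roman*)]
\item Weak solutions of \eqref{eq:general} exist, and their laws are the solutions of the associated martingale problem.
\item Suppose that $(y_0^n,a_n,\varsigma_n,\sigma_n)$ satisfy these assumptions with the same $C$ and converge locally uniformly to $(y_0,a,\varsigma,\sigma)$. Then any corresponding weak solutions are tight, and each limit point is the law of a weak solution of \eqref{eq:general}.
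\item If the martingale problem is well posed, then so is the problem stopped on leaving an open set.
\end{enumerate}
\end{prop}

For uniqueness we use the following special case of the results of Mikulevi\v cius and Pragarauskas \cite{MP}.

\begin{theorem}\label{th:MP}
Let $\tilde a$ be bounded and H\"older continuous on $\R$. Let $m$ be measurable with $c\leq m\leq C$, and let $m(\cdot,z)$ be H\"older continuous on $\R$, uniformly in $z$. Then the martingale problem for
\begin{equation}\label{eq:MP}
g\mapsto\tilde a(y)g'(y)+\int_\R\big(g(y+z)-g(y)-zg'(y)\big)\frac{m(y,z)}{|z|^{1+\alpha}}dz
\end{equation}
is well posed.
\end{theorem}

\subsection{Extension to the Half-Plane}\label{sec:CS}
Let $P_y(x)$ be the probability density on $\R$ that is proportional to $(x^2+y^2)^{-(1+\alpha)/2}$, where $y>0$. We write $\nabla$ and $\Delta$ for the gradient and the Laplacian in $(x,y)$. Direct differentiation gives
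\begin{equation}\label{eq:poisson}
|\nabla P_y(x)|\leq CP_y(x)/y.
\end{equation}
By \cite{CS} there is a constant $d_\alpha>0$ with the following property. For $\chi\in\mathcal C^\infty(\T)$, the function $u(x,y)=P_y*\chi(x)$ solves
\begin{equation}\label{eq:ext}
\Delta u=\frac sy\,u_y,\quad y>0,
\end{equation}
and $u_x\to\chi'$ and $y^{-s}u_y\to d_\alpha\Delta_\alpha\chi$ uniformly as $y\downarrow0$. Note that the functions $x$ and $y^\alpha$ also solve \eqref{eq:ext}.

\section{Main Results}\label{sec:main}
\subsection{The Subcritical Case}
Let $\xi$ be a centered, stationary Gaussian random distribution on $\R$ such that, for some $q\in(1,2]$,
\begin{equation}\label{eq:G}
\bE[\xi(\psi)^2]\leq C\|\psi\|_{L^q}^2,\quad\psi\in\mathcal C_c^\infty(\R).
\end{equation}
White noise satisfies \eqref{eq:G} with $q=2$.

\begin{definition}[Mollification]\label{def:moll}
A mollification of $\xi$ is a sequence $\xi_n=\xi*\varphi_n$, where $\varphi_n$ is a smooth probability density supported in $[-\epsilon_n,\epsilon_n]$ and $\epsilon_n\to0$.
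\end{definition}

The function $\xi_n$ is smooth and of sublinear growth, so \eqref{eq:SDE} with $b=\xi_n$ has a unique classical solution. To describe the limit, we write the equation in a form that does not contain the drift, as is done for the virtual solutions of \cite{FIR}.

\begin{definition}\label{def:sol}
A \emph{scale pair} is a pair $(h,f)$ of locally H\"older continuous functions on $\R$. Set $\phi(x)=\int_0^x\ee^{h(z)}dz$. A weak solution for $(h,f)$ is an adapted c\`adl\`ag process $X$, on a stochastic basis that carries $L$, such that
\begin{equation}\label{eq:trans}
\phi(X_t)=\phi(x_0)+\int_0^tf(X_\tau)d\tau+\int_0^t\int_\R\Theta_r\phi(X_{\tau-})\hat\Pi(d\tau,dr),\quad t\geq0.
\end{equation}
It is strong if it is adapted to the completed filtration of $L$.
\end{definition}

If $b$ and $h$ are smooth and
\begin{equation}\label{eq:f}
f=D_1\ee^h+b\,\ee^h,
\end{equation}
then \eqref{eq:trans} is equivalent to \eqref{eq:SDE} by It\^o's formula. For any scale pair, \eqref{eq:trans} implies that $X$ and $L$ have the same jumps. Hence $X-L$ is continuous, and $L|_{[0,t]}$ is a measurable function of $X|_{[0,t]}$.

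\begin{theorem}\label{th:exist}
Assume \eqref{eq:G} with $1/q>2-\alpha$. Then there is a scale pair $(h,f)$, measurable with respect to $\xi$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\bP$-almost surely, \eqref{eq:trans} has a weak solution for every $x_0$, and its law $P^\xi_{x_0}$ is unique.
\item For every $x_0$ and every mollification of $\xi$, the conditional law given $\xi$ of the solution to \eqref{eq:SDE} with $b=\xi_n$ converges weakly to $P^\xi_{x_0}$, in $\bP$-probability.
\end{enumerate}
In particular, this holds for white noise whenever $\alpha>3/2$.
\end{theorem}

In view of (ii), we call the solution of \eqref{eq:trans} the solution of \eqref{eq:SDE} with $b=\xi$.

\begin{rema}
By the Hardy--Littlewood--Sobolev inequality, the derivative of a fractional Brownian motion with Hurst index $H\in[1/2,1)$ satisfies \eqref{eq:G} with $q=1/H$. Its regularity is $\beta=H-1$, so the condition of Theorem~\ref{th:exist} is exactly $\beta>1-\alpha$.
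\end{rema}

The strong well posedness that holds for measures \cite{MW}, and for white noise when $\alpha=2$ \cite{HLM}, does not extend to this setting.

\begin{theorem}\label{th:nostrong}
Let $\xi$ be white noise and $3/2<\alpha<2$. Then, $\bP$-almost surely and for every $x_0$, equation \eqref{eq:trans} has no strong solution and pathwise uniqueness fails.
\end{theorem}

In particular, the limit in Theorem~\ref{th:exist} is not $x_0+L$.

\subsection{The Critical and Supercritical Cases}
The next results need neither Gaussianity nor stationarity, and no bound on the size of the drift.

\begin{definition}\label{def:range}
A random smooth function $b$ is \emph{symmetric} if $b$ and $-b$ have the same law. It has \emph{range} $\epsilon$ if there are independent random elements $(\zeta_k)_{k\in\Z}$ such that, for each $x$, the value $b(x)$ is a measurable function of those $\zeta_k$ with $|k\epsilon-x|\leq2\epsilon$.
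\end{definition}

For a smooth drift, \eqref{eq:SDE} has a unique solution up to a possible explosion, after which we set $X_t=\infty$.

\begin{theorem}\label{th:trivial}
Let $1<\alpha\leq3/2$. Let $b_n$ be symmetric random smooth functions of range $\epsilon_n\to0$, and let $X^n$ solve \eqref{eq:SDE} with $b=b_n$. Then, for all $x_0$ and $T>0$,
\[
\sup_{t\leq T}|X^n_t-x_0-L_t|\to0\quad\text{in $\bP\otimes\bbP$-probability.}
\]
In particular, this holds for $b_n=\lambda_n\xi_n$, where $\xi_n$ is a mollification of white noise and $(\lambda_n)$ is any real sequence.
\end{theorem}

For the last statement, let $\zeta_k$ be the restriction of $\xi$ to the interval of length $\epsilon_n$ centered at $k\epsilon_n$. Theorems~\ref{th:exist} and~\ref{th:nostrong} show that the condition $\alpha\leq3/2$ is sharp. Applying Theorem~\ref{th:trivial} to the drifts \eqref{eq:scaling} with $\lambda\to\infty$ gives the long time behavior in a fixed environment.

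\begin{cor}\label{cor:homog}
Let $1<\alpha\leq3/2$, let $b$ be a symmetric random smooth function of finite range, and let $X$ solve \eqref{eq:SDE} with $x_0=0$. Then $t^{-1/\alpha}\sup_{\tau\leq t}|X_\tau-L_\tau|\to0$ in probability as $t\to\infty$. Consequently, $(\lambda^{-1}X_{\lambda^\alpha t})_{t\geq0}$ converges in law to $L$ as $\lambda\to\infty$.
\end{cor}

\begin{rema}
The functional $\int_0^tb(L_\tau)d\tau$ of the free process is typically of order $t^{1-1/(2\alpha)}$, see \cite{KS}. For $\alpha=3/2$ this equals $t^{1/\alpha}$. In the critical case the drift therefore disappears only because the path adjusts itself to the environment.
\end{rema}

We finally state the deterministic inequality behind Theorem~\ref{th:trivial}. Let
\[
\mathcal B=\{b\in\mathcal C^\infty(\T)\colon b=0\text{ on }[1/8,7/8]\}.
\]
By localization and scaling, it will be enough to consider such drifts. For $b\in\mathcal B$, there is a unique smooth probability density $v_b$ on $\T$ for which $Dv_b+bv_b$ is constant (Lemma~\ref{lem:cell}). The primitive of $v_b$ is the periodic version of the scale function, and $v_{-b}$ is the invariant density of \eqref{eq:SDE} on $\T$.

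\begin{theorem}\label{th:product}
For every $\alpha\in(1,2)$ there is a constant $C$ such that, for all $b\in\mathcal B$ and all intervals $I$,
\[
\int_Iv_b(x)dx\int_Iv_{-b}(x)dx\leq C|I|^2.
\]
In particular, $v_bv_{-b}\leq C$.
\end{theorem}

\section{Proof of Theorem~\ref{th:exist}}\label{sec:exist}
We first solve \eqref{eq:trans} for a deterministic scale pair. Then we attach a scale pair to every smooth drift and show that the pairs attached to $\xi_n$ converge.

\subsection{The Transformed Equation}
\begin{prop}\label{prop:trans}
Let $(h,f)$ be a scale pair such that, along the integers $j$,
\begin{equation}\label{eq:good}
\liminf_{j\to\pm\infty}\ \sup_{|x-j|\leq3}\big(|h(x)|+|f(x)|\big)<\infty
\end{equation}
for both signs. Then \eqref{eq:trans} has a weak solution $X$ for every $x_0$, and it is unique in law. If scale pairs $(h^n,f^n)$ converge locally uniformly to $(h,f)$ and $X^n$ are weak solutions for them, started at $x_0$, then $X^n\to X$ in law.
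\end{prop}

\begin{proof}
Assume first that all pairs are bounded and globally H\"older continuous and that the convergence is uniform. Then $Y=\phi(X)$ solves \eqref{eq:general} with
\begin{equation}\label{eq:coeff}
a=f\circ\phi^{-1},\qquad\varsigma=0,\qquad\sigma(y,r)=\Theta_r\phi(\phi^{-1}(y)).
\end{equation}
Here $|\sigma(y,r)|\leq C|r|$ and $|\partial_y\sigma|\leq C$. The substitution $z=\sigma(y,r)$ brings the generator into the form \eqref{eq:MP}, with
\[
\tilde a(y)=a(y)+\int_{|r|>1}\sigma(y,r)\nu(dr),\qquad m(y,z)=\frac{c_\alpha(\phi^{-1})'(y+z)}{\big(\int_0^1(\phi^{-1})'(y+tz)dt\big)^{1+\alpha}}.
\]
As $(\phi^{-1})'=\ee^{-h\circ\phi^{-1}}$, Theorem~\ref{th:MP} applies. All claims now follow from Proposition~\ref{prop:standard}.

In general, let $R>|x_0|$. Let $(h_R,f_R)$ be the continuous pair that equals $(h,f)$ on $[-R-1,R+1]$ and is constant on either side of this interval, and let $P_R$ be the law of the corresponding solution. Set $\tau_R=\inf\{t\colon|X_t|\vee|X_{t-}|\geq R\}$. Up to $\tau_R$ the equations for $(h,f)$ and $(h_R,f_R)$ are equivalent. Indeed, the drift and the small jump terms coincide, and at a large jump both equations state that $X$ and $L$ jump by the same amount. By Proposition~\ref{prop:standard}(iii), the law of any solution stopped at $\tau_R$ is thus determined by $P_R$. This proves uniqueness. We claim that
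\begin{equation}\label{eq:noexpl}
\lim_{R\to\infty}P_R(\tau_R\leq T)=0,\quad T>0.
\end{equation}
Given \eqref{eq:noexpl}, the joint laws of $(X,L)$ on $[0,T]$ under $P_R$ converge in total variation, and the limit is a weak solution. Moreover, the laws $P^n_R$ for the truncations of $(h^n,f^n)$ converge weakly to $P_R$. Hence $\limsup_nP_R^n(\tau_R\leq T)\leq P_R(\tau_R\leq T+1)$, and $X^n\to X$ follows by letting $R\to\infty$.

It remains to prove \eqref{eq:noexpl}. By \eqref{eq:good} there is a set $\mathcal Z\subset\Z$, unbounded in both directions and with gaps of at least five, such that $|h|+|f|$ is bounded on $\mathcal Z+[-3,3]$. By \eqref{eq:trans} and Doob's inequality there is $t_0>0$, independent of $R$, with the following property. If at a stopping time $X$ is within distance one of some $j\in\mathcal Z$ with $|j|\leq R-3$, then with conditional probability at least $1/2$ it stays in $[j-2,j+2]$ for time $t_0$. Let $T_k$ be the first time by which $X$ has come within distance one of $k$ different such points. Iterating the bound on $\bbE[\ee^{-T_k}]$ gives
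\[
P_R(T_k\leq T)\leq\ee^T\big((1+\ee^{-t_0})/2\big)^{k-1}.
\]
The process can pass a point of $\mathcal Z$ without coming within distance one of it only by a jump of size $|r|>1$, and such a jump passes at most $2|r|$ points. The total size of these jumps on $[0,T]$ is finite, with a law that does not depend on $R$. Since the number of points to be passed before $\tau_R$ tends to infinity, \eqref{eq:noexpl} follows.
\end{proof}

\subsection{Expansion of the Scale Function}\label{sec:expansion}
Set
\[
\kappa_0=s-1+1/q\in(0,s),\qquad N=\lfloor s/\kappa_0\rfloor,
\]
and let $\kappa$ be any number with $s/(N+1)<\kappa<\kappa_0$. Then $N\kappa<s<(N+1)\kappa$. Define polynomials $Q_k$ in $\mathbf a=(a_1,\dots,a_N)$ by
\[
\exp\Big(\sum_{k=1}^Na_kt^k\Big)=1+\sum_{k=1}^N\big(a_k+Q_k(\mathbf a)\big)t^k+O(t^{N+1}),
\]
and set $\mathcal R(\mathbf a)=\ee^{a_1+\dots+a_N}-1-\sum_{k\leq N}(a_k+Q_k(\mathbf a))$. Then $Q_1=0$, and $Q_k$ depends only on $a_1,\dots,a_{k-1}$. If $a_j$ is given the weight $j$, then all monomials of $Q_k$ have weight $k$, and all monomials of the power series $\mathcal R$ have weight at least $N+1$.

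For a smooth function $b$ we define smooth functions $g_1,\dots,g_N$ and $\mathbf h=(h_1,\dots,h_N)$ recursively by
\begin{equation}\label{eq:recursion}
g_1=b,\qquad h_k=-K_0*g_k,\qquad g_k(x)=\int_{-1}^1Q_k(\Theta_r\mathbf h(x))J(r)dr\quad(k\geq2).
\end{equation}
This is similar to the expansion of the KPZ equation in \cite{Hairer}. Let $h=h_1+\dots+h_N$ and define $f$ by \eqref{eq:f}. Then
\[
\ee^{-h}f=b+\int_{-1}^1(\ee^{\Theta_rh}-1)J(r)dr=\sum_{k=1}^N(D_1h_k+g_k)+\int_{-1}^1\mathcal R(\Theta_r\mathbf h)J(r)dr.
\]
By \eqref{eq:parametrix} we have $D_1h_k+g_k=-S*g_k$, and so
\begin{equation}\label{eq:fformula}
f=\ee^h\Big(-\sum_{k=1}^NS*g_k+\int_{-1}^1\mathcal R(\Theta_r\mathbf h)J(r)dr\Big).
\end{equation}

The last integral makes sense for rough $\mathbf h$ as well. Suppose that each $h_k$ is locally in $\mathcal C^{k\kappa}$. For $x,x'$ in a compact set and $|r|\leq1$ we then have
\begin{equation}\label{eq:remainder}
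|\mathcal R(\Theta_r\mathbf h(x))|\leq C|r|^{(N+1)\kappa},\qquad|\mathcal R(\Theta_r\mathbf h(x))-\mathcal R(\Theta_r\mathbf h(x'))|\leq C|x-x'|^\kappa,
\end{equation}
where $C$ depends only on the local H\"older norms. As $(N+1)\kappa>s$, the integral converges absolutely. Interpolating between the two bounds shows that it is locally H\"older continuous. By dominated convergence, it converges locally uniformly whenever each $h_k$ converges locally in $\mathcal C^{k\kappa}$.

\subsection{Stochastic Estimates}
Let $g_k^n$ and $h_k^n$ be given by \eqref{eq:recursion} with $b=\xi_n$. We estimate them by the Gaussian Poincar\'e inequality, a method introduced for singular SPDEs in \cite{LOTT}. For a Malliavin smooth functional $G$ of $\xi$ and $2\leq m<\infty$, it follows from \cite[Proposition 1.5.8]{Nualart} and \eqref{eq:G} that
\begin{equation}\label{eq:poincare}
\|G-\bE G\|_{L^m(\bP)}\leq C(m)\big\|\,\|\partial G\|_{L^q}\big\|_{L^m(\bP)},
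\end{equation}
where $\partial G$ is a function that represents the derivative of $G$ with respect to $\xi$.

\begin{prop}\label{prop:stoch}
For every $k\leq N$, every compact interval $I$ and every $m<\infty$, the sequences $h_k^n$ and $S*g_k^n$ converge in $L^m(\bP;\mathcal C^{k\kappa}(I))$.
\end{prop}

\begin{proof}
Choose $\theta>0$ with $\kappa+\theta\leq\kappa_0$ and $N\kappa+\theta<s$, and define $q_k$ by
\[
1/q_k=1-s+k\kappa+\theta.
\]
Then $1<q_N<\dots<q_1<\infty$ and $q_1\geq q$.

We first note that $\bE g^n_k(x)=0$. Since $K_0$ and $J$ are odd, induction in \eqref{eq:recursion} shows that replacing $b$ by $-b(-\,\cdot)$ replaces $g_k$ by $-g_k(-\,\cdot)$ and $h_k$ by $h_k(-\,\cdot)$. The law of a centered stationary Gaussian process is invariant under this map. Hence $\bE g_k^n(0)=0$, and the claim follows by stationarity.

Next we differentiate \eqref{eq:recursion}. On a compact set, $g_k$ is a continuous polynomial in the restriction of $b$ to a larger compact set, equipped with the $\mathcal C^1$ norm. Its derivative with respect to $b$ is the linear operator $T_k$ given by
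\[
T_1=\mathrm{Id},\qquad T_k=-\sum_{j<k}E_{k,j}T_j,
\]
where $E_{k,j}$ has the kernel
\[
E_{k,j}(x,y)=\int_{-1}^1\partial_jQ_k(\Theta_r\mathbf h(x))\,\Theta_rK_0(x-y)J(r)dr.
\]
The monomials of $\partial_jQ_k$ have weight $k-j$. By Lemma~\ref{lem:kernel}(ii), a monomial $a_{i_1}\cdots a_{i_l}$ contributes at most
\[
C\,\|h_{i_1}\|_{\mathcal C^{i_1\kappa}}\cdots\|h_{i_l}\|_{\mathcal C^{i_l\kappa}}\,|x-y|^{(k-j)\kappa-1}\one_{|x-y|\leq2}
\]
to $|E_{k,j}(x,y)|$, with the norms taken on $[x-1,x+1]$. This contribution is multilinear in $h_{i_1},\dots,h_{i_l}$. Since $1/q_k-1/q_j=(k-j)\kappa$, the Hardy--Littlewood--Sobolev inequality shows that the adjoint $E_{k,j}^*$ maps $L^{q_k}(I)$ into $L^{q_j}$, and it enlarges supports by at most two. As $q_1\geq q$, we conclude that
\begin{equation}\label{eq:Tk}
T_k^*\colon L^{q_k}(I)\to L^q(\R)\text{ is a continuous polynomial in }(h_j)_{j<k}\in\prod_{j<k}\mathcal C^{j\kappa}(I'),
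\end{equation}
for some compact interval $I'\supset I$.

We now use induction on $k$. Assume the claim for all $j<k$, which is no assumption if $k=1$. Let $\psi\in L^{q_k}(I)$ and $G_n=\int g_k^n\psi\,dx$. Then $\bE G_n=0$ and
\[
\partial G_n=\varphi_n(-\,\cdot)*(T_k^n)^*\psi,
\]
where $T_k^n$ is the operator $T_k$ at $b=\xi_n$. By \eqref{eq:Tk} and the induction hypothesis, $(T_k^n)^*\psi$ converges in $L^m(\bP;L^q)$ for every $m$, and its norm is at most $C\|\psi\|_{L^{q_k}}$. The convolutions are contractions of $L^q$ that converge strongly to the identity, so the same is true for $\partial G_n$. We apply \eqref{eq:poincare} to $G_n$ and to $G_n-G_{n'}$. This shows that $G_n$ converges in $L^m(\bP)$ and that
\[
\sup_n\|G_n\|_{L^m(\bP)}\leq C\|\psi\|_{L^{q_k}}.
\]
We take for $\psi$ translates of $K_0$ and their differences. By Lemma~\ref{lem:kernel}(i), $h^n_k(x)$ converges in $L^m(\bP)$ for every $x$, and
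\[
\sup_n\|h^n_k(x)-h^n_k(x')\|_{L^m(\bP)}\leq C|x-x'|^{k\kappa+\theta}
\]
on compact sets. Since $m$ is arbitrary, Kolmogorov's criterion bounds $h_k^n$ in $L^m(\bP;\mathcal C^{k\kappa+\theta/2}(I))$. Interpolation gives the convergence in $L^m(\bP;\mathcal C^{k\kappa}(I))$. The same argument applies to $S*g_k^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $(h^n,f^n)$ be the pair attached to $\xi_n$ in Section~\ref{sec:expansion}. By \eqref{eq:f}, the solution of \eqref{eq:SDE} with $b=\xi_n$ is a solution for this pair. By Proposition~\ref{prop:stoch}, \eqref{eq:fformula} and \eqref{eq:remainder}, the pairs converge locally uniformly, in probability, to a scale pair $(h,f)$. Two mollifications can be interlaced into one, so the limit does not depend on the mollification. The limit is stationary. Hence the suprema in \eqref{eq:good} are finite and identically distributed, and \eqref{eq:good} holds almost surely by Fatou's lemma. Both assertions now follow from Proposition~\ref{prop:trans}, applied along almost surely convergent subsequences.
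\end{proof}

\section{Proof of Theorem~\ref{th:nostrong}}\label{sec:nostrong}
In this section $\xi$ is white noise, so that $\kappa_0=s-1/2>0$. We first show that the jump coefficient of \eqref{eq:trans} is rough at every point.

\begin{lemm}\label{lem:rough}
There is $p\in(0,1)$ such that the following holds $\bP$-almost surely. For every $R$ there are $c,z_0>0$ with
\[
\int_{-1}^1\big(\Theta_r\phi(x+z)-\Theta_r\phi(x)\big)^2\nu(dr)\geq cz^p,\quad|x|\leq R,\ 0<z\leq z_0.
\]
\end{lemm}

\begin{proof}
The expression $p=2\gamma+3\gamma/\kappa-1-\alpha$ equals $s$ when $\gamma=\kappa=\kappa_0$. We can therefore choose $\kappa$ as in Section~\ref{sec:expansion} and $\gamma\in(\kappa_0,2\kappa)$ such that $p\in(0,1)$. By Proposition~\ref{prop:stoch}, the function $h_1=-K_0*\xi$ is locally in $\mathcal C^\kappa$, and $h-h_1$ is locally in $\mathcal C^{2\kappa}$.

Fix an integer $M$ with $M(\gamma-\kappa_0)>4$. The covariance matrix of the Gaussian vector $(z^{-\kappa_0}\Theta_zh_1(x+jz/M))_{0\leq j<M}$ is the Gram matrix in $L^2(\R)$ of the functions
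\[
t\mapsto z^{1-s}\big(K_0(z(1+j/M-t))-K_0(z(j/M-t))\big).
\]
Since $s>1/2$, $|K_0(t)|\leq C|t|^{s-1}$ and $|K_0'(t)|\leq C|t|^{s-2}$, these functions converge in $L^2$ to $K(1+j/M-t)-K(j/M-t)$ as $z\to0$. The limits have their singularities at different points, so they are linearly independent. Hence the vector has a bounded density, uniformly in small $z$, and
\[
\bP\Big(\max_j|\Theta_zh_1(x+jz/M)|\leq2z^\gamma\Big)\leq Cz^{M(\gamma-\kappa_0)}.
\]
There are at most $C16^n$ pairs $(x,z)\in(4^{-n}\Z)^2$ with $|x|\leq R+1$ and $2^{-n-1}\leq z\leq2^{-n}$. By the Borel--Cantelli lemma, for large $n$ none of them satisfies the above event. Moving from a grid point to a nearby pair $(x,z)$ and replacing $h_1$ by $h$ changes the increments by $O(z^{2\kappa})=o(z^\gamma)$. Thus, for all $|x|\leq R$ and all small $z$, there is $t_0\in[0,z]$ with $|\Theta_zh(x+t_0)|\geq z^\gamma$.

Set $W(r)=\Theta_r\phi(x+z)-\Theta_r\phi(x)$. Its derivative $W'(r)=\ee^{h(x+z+r)}-\ee^{h(x+r)}$ is $\kappa$-H\"older continuous, uniformly in $x$ and $z$, and $|W'(t_0)|\geq cz^\gamma$. So $|W'|\geq cz^\gamma/2$ on a subinterval of $[0,2z]$ of length $\ell=c'z^{\gamma/\kappa}$. The integral of $W^2$ over this interval is at least $cz^{2\gamma}\ell^3$, and the density of $\nu$ there is at least $cz^{-1-\alpha}$. This proves the lemma.
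\end{proof}

We now perturb one of two solutions and show that they separate even when the perturbation vanishes. The strategy is that of Barlow's counterexamples \cite{Barlow}.

\begin{proof}[Proof of Theorem~\ref{th:nostrong}]
Fix a realization of $\xi$ for which \eqref{eq:good} and Lemma~\ref{lem:rough} hold, and let $R>|x_0|+1$. We work with the truncated pair $(h_R,f_R)$, its function $\phi$ and its coefficients \eqref{eq:coeff}. For $\delta\in(0,1]$, Proposition~\ref{prop:standard} provides a weak solution $Y=(Y^1,Y^2)$ of
\[
Y^i_t=\phi(x_0)+\int_0^ta(Y^i_\tau)d\tau+\one_{i=2}\,\delta B_t+\int_0^t\int_\R\sigma(Y^i_{\tau-},r)\hat\Pi(d\tau,dr),\quad i=1,2.
\]
Set $Z=Y^2-Y^1$. Define $G$ by $G(0)=G'(0)=0$ and $G''(z)=(|z|^p+\delta^2)^{-1}$. Then $|G'(z)|\leq C|z|^{1-p}$ and $0\leq G(z)\leq C|z|^{2-p}$, uniformly in $\delta$.

Write $z=y^2-y^1$ and $z_r=\sigma(y^2,r)-\sigma(y^1,r)$, so that $|z_r|\leq C|z|$. The generator of $Y$, applied to $G(y^2-y^1)$, equals
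\[
\big(a(y^2)-a(y^1)\big)G'(z)+\frac{\delta^2}2G''(z)+\int_\R\big(G(z+z_r)-G(z)-\one_{|r|\leq1}z_rG'(z)\big)\nu(dr).
\]
Between $z$ and $z+z_r$ we have $G''\geq cG''(z)$. If $y^1$ and $y^2$ are close to $\phi(x_0)$, Taylor's formula and Lemma~\ref{lem:rough} thus bound the integral over $|r|\leq1$ from below by $c|z|^pG''(z)$. The whole expression is then at least
\[
c(|z|^p+\delta^2)G''(z)-C|z|^{1-p}-C|z|^{2-p}\geq c/2,
\]
provided that $(y^1,y^2)$ lies in a sufficiently small open square $O$ around the starting point. The square does not depend on $\delta$.

Let $\varrho$ be the minimum of one and the exit time from $O$. The bounds on the coefficients give $\bbE\varrho\geq c$, uniformly in $\delta$, and Dynkin's formula gives $\bbE G(Z_\varrho)\geq c$. Choose a continuous function $\psi\colon\R^2\to[0,1]$ that equals one on $O$ and has compact support in $(\phi(-R),\phi(R))^2$. Set
\[
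\Lambda(Y)=\sup_{t\leq1}\Big((|Z_t|\wedge1)\inf_{\tau\leq t}\psi(Y_\tau)\Big).
\]
Since $|Z_\varrho|\leq C|Z_{\varrho-}|\leq C\Lambda(Y)$, we obtain $\bbE\Lambda(Y)\geq c$. The functional $\Lambda$ is bounded, and it is continuous at paths that do not jump at time one. Let $\delta\to0$. By Proposition~\ref{prop:standard}(ii) we obtain a solution of the system with $\delta=0$ for which $\bbE\Lambda(Y)>0$. Hence $X^i=\phi^{-1}(Y^i)$, $i=1,2$, are solutions for $(h_R,f_R)$ with the same driving process, and with positive probability they differ before either of them reaches its time $\tau_R$.

Suppose that \eqref{eq:trans} has a strong solution, so that $X_t=\Xi_t(L|_{[0,t]})$ almost surely for some measurable maps $\Xi_t$. Since $L$ can be recovered from the jumps of $X$, the null event $\{t<\tau_R,\ X_t\neq\Xi_t(L|_{[0,t]})\}$ is determined by the path of $X$ stopped at $\tau_R$. The stopped paths of $X$, $X^1$ and $X^2$ have the same law. Hence $X^1_t=X^2_t$ for all rational $t$ before the two stopping times, and then for all such $t$ by right continuity. This is a contradiction. Finally, pathwise uniqueness would produce a strong solution by the Yamada--Watanabe theorem \cite{Kurtz14}, so it fails too.
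\end{proof}

\section{Proof of Theorem~\ref{th:product}}\label{sec:product}
For later use we allow a source term outside the support of the drift. Let
\[
\mathcal H=\{\eta\in\mathcal C^\infty(\T)\colon\eta=0\text{ on }[-3/8,3/8],\ \|\eta'\|_\infty<c_\alpha\}.
\]

\subsection{The Periodic Problem and its Extension}
\begin{lemm}\label{lem:cell}
For $b\in\mathcal B$ and $\eta\in\mathcal H$ there are a unique function $v=v_b^\eta\in\mathcal C^\infty(\T)$ and a unique number $V=V_b^\eta$ such that
\begin{equation}\label{eq:cell}
Dv+bv=V+\eta,\qquad\int_\T v\,dx=1.
\end{equation}
Moreover, $v>0$ and $|V|\leq C$.
\end{lemm}

\begin{proof}
Let $A\psi=c_\alpha\int_\T\psi\,dx-\Delta_\alpha\psi+b\psi'$. Then \eqref{eq:cell} holds for some $V$ if and only if $A^*v=c_\alpha-\eta'$. The density of $\nu$ is at least $c_\alpha$ on $[-1/2,1/2]$. At a minimum point $x$ of $\psi$ we therefore have
\begin{equation}\label{eq:min}
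\Delta_\alpha\psi(x)\geq c_\alpha\Big(\int_\T\psi\,dx-\psi(x)\Big),
\end{equation}
and so $A\psi(x)\leq c_\alpha\psi(x)$. Thus $A\psi\geq0$ implies $\psi\geq0$, and $A$ is injective. As $\alpha>1$, the operator $A$ is elliptic of index zero. It follows that $A$ and $A^*$ are bijections of $\mathcal C^\infty(\T)$ whose inverses preserve non-negativity. This gives existence, uniqueness and $v\geq0$. At a zero of $v$ we would have $(bv)'=0$, and hence $\eta'=\Delta_\alpha v\geq c_\alpha$ by \eqref{eq:min}, which is impossible. Finally, testing \eqref{eq:cell} with a fixed smooth probability density $\psi$ supported in $(1/8,3/8)$ gives $|V|=|\int_\T vD\psi\,dx|\leq\|D\psi\|_\infty$.
\end{proof}

We omit the superscript when $\eta=0$. Let $\chi(x)=\int_0^x(v_b^\eta-1)dx'$. This function is periodic and $|\chi|\leq1$. We define the \emph{extension}
\begin{equation}\label{eq:defu}
u_b^\eta(x,y)=x+P_y*\chi(x)-\frac{d_\alpha V_b^\eta}{\alpha}y^\alpha.
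\end{equation}
By Section~\ref{sec:CS}, $u=u_b^\eta$ solves \eqref{eq:ext}, and
\begin{equation}\label{eq:bc}
u_x\to v_b^\eta,\qquad y^{-s}u_y\to d_\alpha(\eta-bv_b^\eta),
\end{equation}
uniformly as $y\downarrow0$. By \eqref{eq:poisson} and Lemma~\ref{lem:cell},
\begin{equation}\label{eq:top}
|\nabla u|\leq C\quad\text{for }1/8\leq y\leq1.
\end{equation}
Furthermore $u_x=P_y*v_b^\eta>0$, so \eqref{eq:poisson} gives $|\nabla u_x|\leq Cu_x/y$. Together with $u_{yy}=su_y/y-u_{xx}$ this yields
\begin{equation}\label{eq:hess}
|\nabla^2u|\leq C|\nabla u|/y.
\end{equation}
We integrate the resulting bound on $\nabla\log|\nabla u|$ along a horizontal and a vertical segment. This gives $k_0=k_0(\alpha)\geq1$ such that any two extensions $u$ and $U$ satisfy
\begin{equation}\label{eq:harnack}
c\Big(\frac yr\Big)^{k_0-s}\leq\frac{(|\nabla u||\nabla U|)(x,y)}{(|\nabla u||\nabla U|)(\bar x,r)}\leq C\Big(\frac ry\Big)^{k_0-s},\quad|x-\bar x|\leq2r,\ 0<y\leq r.
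\end{equation}

\subsection{A Conservation Law}
The conservation law in the next lemma is the polarized form of the one behind the Hamiltonian identity of \cite{CabreSire}. What matters for us is that its potential satisfies a closed differential inequality, and that opposite drifts cancel in its boundary values.

\begin{lemm}\label{lem:Phi}
Let $b,\tilde b\in\mathcal B$, $\eta\in\mathcal H$, $u=u_{\tilde b}$ and $U=u^\eta_{-b}$. There is a function $\Phi$, smooth for $y>0$ and continuous for $y\geq0$, such that
\begin{equation}\label{eq:Phi}
\Phi_x=-y^{-s}(u_xU_y+u_yU_x),\qquad\Phi_y=y^{-s}(u_xU_x-u_yU_y).
\end{equation}
It satisfies
\begin{equation}\label{eq:Phiid}
|\nabla\Phi|=y^{-s}|\nabla u||\nabla U|,\qquad\Delta\Phi=-sy^{-s-1}\nabla u\cdot\nabla U,
\end{equation}
and hence
\begin{equation}\label{eq:ineq}
|\Delta\Phi|\leq\frac sy|\nabla\Phi|.
\end{equation}
On the boundary,
\begin{equation}\label{eq:Phibc}
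\frac d{dx}\Phi(x,0)=d_\alpha\big((\tilde b-b)v_{\tilde b}v_{-b}^\eta-\eta v_{\tilde b}\big)(x).
\end{equation}
\end{lemm}

\begin{proof}
Set $A_1=u_xU_x-u_yU_y$ and $A_2=u_xU_y+u_yU_x$. By \eqref{eq:ext},
\[
\partial_xA_1+\partial_yA_2=U_x\Delta u+u_x\Delta U=\frac syA_2,\qquad
\partial_yA_1-\partial_xA_2=-U_y\Delta u-u_y\Delta U=-\frac{2s}yu_yU_y.
\]
The first identity states that $\partial_x(y^{-s}A_1)=\partial_y(-y^{-s}A_2)$, so $\Phi$ exists. The second gives $\Delta\Phi=-sy^{-s-1}(2u_yU_y+A_1)$. Since $A_1^2+A_2^2=|\nabla u|^2|\nabla U|^2$, we obtain \eqref{eq:Phiid} and \eqref{eq:ineq}. By \eqref{eq:bc} we have $\Phi_y=O(y^{-s})$ as $y\downarrow0$, so $\Phi$ extends continuously to the boundary. Also by \eqref{eq:bc}, $\Phi_x$ converges uniformly to the right-hand side of \eqref{eq:Phibc}.
\end{proof}

\subsection{Boundary Estimates}
\begin{lemm}\label{lem:barrier}
Let $\Phi$ be continuous on $Q=[\bar x-\ell,\bar x+\ell]\times[0,\ell]$. Suppose that it is smooth and satisfies \eqref{eq:ineq} in the interior, and that it vanishes for $y=0$. Then $|\Phi(\bar x,y)|\leq C(y/\ell)^{1-s}\sup_Q|\Phi|$ for $0\leq y\leq\ell$.
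\end{lemm}

\begin{proof}
By scaling we may assume that $\bar x=0$, $\ell=1$ and $\sup_Q|\Phi|=s/4$. The function
\[
\Psi(x,y)=\frac2{1-s}y^{1-s}-y+\frac s4x^2
\]
dominates $|\Phi|$ on $\partial Q$. In the interior $|\nabla\Psi|\leq2y^{-s}-1+s/2$, and therefore
\[
\Delta\Psi+\frac sy|\nabla\Psi|\leq\frac s2-\frac sy+\frac{s^2}{2y}<0.
\]
At an interior maximum of $\pm\Phi-\Psi$ we would have $|\nabla\Phi|=|\nabla\Psi|$ and $\pm\Delta\Phi\leq\Delta\Psi<-s|\nabla\Phi|/y$, contrary to \eqref{eq:ineq}. Hence $|\Phi|\leq\Psi$ on $Q$.
\end{proof}

\begin{lemm}\label{lem:local}
In the setting of Lemma~\ref{lem:Phi}, suppose that $\Phi(\cdot,0)$ is constant on $[\bar x-r,\bar x+r]$, and let $\Lambda=(|\nabla u||\nabla U|)(\bar x,r)$. Then, for $0<y\leq r$,
\[
|\Phi(\bar x,y)-\Phi(\bar x,0)|\leq C\Lambda y^{1-s},\qquad(|\nabla u||\nabla U|)(\bar x,y)\leq C\Lambda.
\]
\end{lemm}

\begin{proof}
We use only the scale invariant properties \eqref{eq:hess}, \eqref{eq:harnack} and \eqref{eq:Phi}--\eqref{eq:ineq}. So we may assume that $\bar x=0$, $r=1$, $\Lambda=1$ and $\Phi(\cdot,0)=0$ on $[-1,1]$. Then $|\nabla\Phi|\leq Cy^{-k_0}$ on $[-1,1]\times(0,1]$. The number
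\[
M=\sup_{|x|<1,\ 0\leq y\leq1}(1-|x|)^{k_0}|\Phi(x,y)|
\]
is finite by continuity. Fix $|x|<1$ and $\delta\in(0,1)$, and set $\ell=(1-|x|)/2$. On $[x-\ell,x+\ell]\times[0,\ell]$ we have $|\Phi|\leq M\ell^{-k_0}$. By Lemma~\ref{lem:barrier}, $|\Phi(x,y)|\leq C\delta^{1-s}M\ell^{-k_0}$ for $y\leq\delta\ell$. For larger $y$, integrating the gradient bound adds at most $C(\delta\ell)^{-k_0}$. Thus
\[
M\leq C\delta^{1-s}M+C\delta^{-k_0},
\]
and a small $\delta$ gives $M\leq C$. Another application of Lemma~\ref{lem:barrier} shows that
\begin{equation}\label{eq:decay}
|\Phi(x,y)|\leq Cy^{1-s},\quad|x|\leq1/2,\ 0\leq y\leq1.
\end{equation}
This contains the first claim.

For $y\geq1/2$ the second claim follows from \eqref{eq:harnack}. Let $y<1/2$. By \eqref{eq:hess} and \eqref{eq:Phi}, we have $|\nabla^2\Phi|\leq C|\nabla\Phi(0,y)|/y$ on the disc of radius $y/2$ around $(0,y)$. If we move from $(0,y)$ by a distance $cy$ in the direction of the gradient, with $c$ small, then $\Phi$ increases by at least $cy|\nabla\Phi(0,y)|/2$. Hence \eqref{eq:decay} implies $|\nabla\Phi(0,y)|\leq Cy^{-s}$. By \eqref{eq:Phiid}, this is the second claim.
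\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
We take $\tilde b=b$ in Lemma~\ref{lem:Phi}. By \eqref{eq:Phibc}, $\Phi(\cdot,0)$ is constant on every interval on which $\eta$ vanishes. Lemma~\ref{lem:local} with $r=1/8$ and \eqref{eq:top} give
\begin{equation}\label{eq:w}
|\nabla u_b||\nabla u_{-b}^\eta|\leq C\quad\text{on }[-1/4,1/4]\times(0,1],\text{ and on }\R\times(0,1]\text{ if }\eta=0.
\end{equation}
If $I$ has center $\bar x$, then $\partial_xu_{\pm b}(\bar x,|I|)=P_{|I|}*v_{\pm b}(\bar x)\geq c|I|^{-1}\int_Iv_{\pm b}\,dx$. This proves the theorem for $|I|\leq1$. For longer intervals it follows from periodicity.
\end{proof}

\section{Proof of Theorem~\ref{th:trivial}}\label{sec:trivial}
We study the observables
\[
F^\eta(b)=V_b+\int_\T\eta v_b\,dx,\quad b\in\mathcal B,\ \eta\in\mathcal H.
\]
We first show that they are almost deterministic if $b$ has a short range. By symmetry they are then almost equal for $b$ and $-b$, and we will see that this forces the scale function to be close to the identity.

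Multiply the equation for $v_{\tilde b}$ by $v^\eta_{-b}$ and the equation for $v^\eta_{-b}$ by $v_{\tilde b}$, add the two and integrate. As $D$ is antisymmetric, we get $\int_\T(\tilde b-b)v_{\tilde b}v_{-b}^\eta\,dx=F^\eta(\tilde b)+V^\eta_{-b}$. The choice $\tilde b=b$ shows that $V_{-b}^\eta=-F^\eta(b)$. Hence $V_{-b}=-V_b$ and
\begin{equation}\label{eq:diff}
F^\eta(\tilde b)-F^\eta(b)=\int_\T(\tilde b-b)v_{\tilde b}v^\eta_{-b}\,dx.
\end{equation}
In particular, $F^\eta$ is continuous in the supremum norm. It is bounded by Lemma~\ref{lem:cell}.

\subsection{A Square Function Estimate}
In this and the next subsection we fix $\eta\in\mathcal H$. For an extension $u$, let $\vartheta_u\in(-\pi/2,\pi/2)$ be the angle defined by $\nabla u=|\nabla u|(\cos\vartheta_u,\sin\vartheta_u)$. For $b\in\mathcal B$, $u=u_b$ and $U=u_{-b}^\eta$ we set
\[
w_b=|\nabla u||\nabla U|,\qquad\Sigma_b=\sin^2\vartheta_u+\sin^2\vartheta_U.
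\]
One may think of $\Sigma_b(x,y)$ as the effective strength of the drift near $x$ on the scale $y$. The next lemma shows that $w_b\Sigma_b$ is small on most scales, which is the gain we need for $\alpha=3/2$. Its proof uses a small power, as in the classical proof of Kolmogorov's inequality for conjugate functions.

\begin{lemm}\label{lem:carleson}
For all $b\in\mathcal B$,
\[
\int_0^1\int_{-1/4}^{1/4}w_b\Sigma_b\,\frac{dx\,dy}y\leq C.
\]
\end{lemm}

\begin{proof}
We have $u_x-iu_y=|\nabla u|\ee^{-i\vartheta_u}$ and $(\partial_x+i\partial_y)(u_x-iu_y)=\Delta u=su_y/y$. Therefore
\[
(\partial_x+i\partial_y)\big(\log|\nabla u|-i\vartheta_u\big)=\frac sy\,\ee^{i\vartheta_u}\sin\vartheta_u,
\]
and likewise for $U$. Let $\omega=(\vartheta_u+\vartheta_U)/8$ and $H=w_b^{1/8}\ee^{-i\omega}$. The imaginary part of $(\partial_x+i\partial_y)H$ is
\[
\partial_x\operatorname{Im}H+\partial_y\operatorname{Re}H=\frac{s\,w_b^{1/8}}{8y}\Big(\Sigma_b\cos\omega-(\sin\vartheta_u\cos\vartheta_u+\sin\vartheta_U\cos\vartheta_U)\sin\omega\Big).
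\]
We have $|\omega|\leq\frac\pi{16}(|\sin\vartheta_u|+|\sin\vartheta_U|)\leq\frac\pi8$. The bracket is thus at least $(\cos\frac\pi8-\frac\pi8)\Sigma_b\geq\Sigma_b/2$. We integrate over $[-1/4,1/4]\times[\delta,1]$. By \eqref{eq:w} we have $|H|\leq C$, so the divergence theorem bounds the integral of the left-hand side uniformly in $\delta$. Since $w_b\leq Cw_b^{1/8}$, the lemma follows as $\delta\to0$.
\end{proof}

\subsection{Variance Bounds}
The next lemma bounds the effect of an arbitrarily large change of the drift on a short interval.

\begin{lemm}\label{lem:influence}
Let $0<r\leq1/32$, $|\bar x|\leq1/8+r$ and $0<\delta\leq1$. If $b,\tilde b\in\mathcal B$ agree on $\T\setminus[\bar x-r,\bar x+r]$, then
\[
|F^\eta(\tilde b)-F^\eta(b)|^2\leq Cr^{2-2s}\Big(\delta^{2-2s}+\frac{\delta^{-3k_0}}r\int_{\bar x-2r}^{\bar x+2r}(w_b\Sigma_b+w_{\tilde b}\Sigma_{\tilde b})(x,\delta r)dx\Big).
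\]
\end{lemm}

\begin{proof}
Write $u=u_b$, $U=u^\eta_{-b}$, $\tilde u=u_{\tilde b}$, $\tilde U=u^\eta_{-\tilde b}$ and $x_\pm=\bar x\pm2r$. Note that $[\bar x-3r,\bar x+3r]\subset[-1/4,1/4]$. Let $\Phi$ be the potential of the pair $(\tilde u,U)$. By \eqref{eq:Phibc} and \eqref{eq:diff}, $\Phi(\cdot,0)$ is constant on each of the intervals $[x_\pm-r,x_\pm+r]$, and
\[
d_\alpha\big(F^\eta(\tilde b)-F^\eta(b)\big)=\Phi(x_+,0)-\Phi(x_-,0).
\]
We join the two boundary points by two vertical segments and a horizontal segment at height $\delta r$. Let $\Lambda=(|\nabla\tilde u||\nabla U|)(\bar x,r)$. By Lemma~\ref{lem:local} and \eqref{eq:harnack}, each vertical segment contributes at most $C\Lambda(\delta r)^{1-s}$. On the horizontal segment, \eqref{eq:Phi} and \eqref{eq:harnack} give
\[
|\Phi_x|=(\delta r)^{-s}|\nabla\tilde u||\nabla U||\sin(\vartheta_{\tilde u}+\vartheta_U)|\leq C\Lambda r^{-s}\delta^{-k_0}(\Sigma_b+\Sigma_{\tilde b})^{1/2}.
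\]
Hence $|F^\eta(\tilde b)-F^\eta(b)|\leq C\Lambda r^{1-s}E$, where
\[
E=\delta^{1-s}+\frac{\delta^{-k_0}}r\int_{x_-}^{x_+}(\Sigma_b+\Sigma_{\tilde b})^{1/2}(x,\delta r)dx.
\]
Exchanging $b$ and $\tilde b$ gives the same bound with $(|\nabla u||\nabla\tilde U|)(\bar x,r)$ in place of $\Lambda$. We multiply the two bounds and regroup the four gradients. This yields
\[
|F^\eta(\tilde b)-F^\eta(b)|^2\leq Cr^{2-2s}w_b(\bar x,r)w_{\tilde b}(\bar x,r)E^2.
\]
By \eqref{eq:w} and \eqref{eq:harnack}, the product $w_b(\bar x,r)w_{\tilde b}(\bar x,r)$ is at most $C$, and also at most $C\delta^{-k_0}(w_b\wedge w_{\tilde b})(x,\delta r)$ for $x\in[x_-,x_+]$. The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:variance}
Let $\alpha\leq3/2$ and $\epsilon\leq2^{-8}$. Let $b$ be a random element of $\mathcal B$ whose restriction to $[-1/2,1/2]$ has range $\epsilon$. Then
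\[
\Var F^\eta(b)\leq C\big(\log(1/\epsilon)\big)^{-c}.
\]
\end{prop}

\begin{proof}
Let $4\epsilon\leq r\leq1/32$. For $j\in\Z$, we group the variables $\zeta_k$ with $k\epsilon\in[(j-\frac12)r,(j+\frac12)r)$ into one block. Let $b^{(j)}$ be the drift obtained by replacing this block with an independent copy. It has the same law as $b$, and it agrees with $b$ on $\T\setminus[jr-r,jr+r]$. Only the blocks with $|jr|\leq1/8+r$ affect $b$, and there are at most $C/r$ of them. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} and Lemma~\ref{lem:influence} give
\begin{align*}
\Var F^\eta(b)&\leq\frac12\sum_j\bE|F^\eta(b^{(j)})-F^\eta(b)|^2\\
&\leq Cr^{1-2s}\Big(\delta^{2-2s}+\delta^{-3k_0}\,\bE\int_{-1/4}^{1/4}(w_b\Sigma_b)(x,\delta r)dx\Big).
\end{align*}
As $s\leq1/2$, we have $r^{1-2s}\leq1$ and $\delta^{2-2s}\leq\delta$. This is the only place where $\alpha\leq3/2$ is used. We average over $r\in[4\epsilon,1/32]$ with respect to $dr/r$ and apply Lemma~\ref{lem:carleson}. The result is
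\[
\Var F^\eta(b)\leq C\Big(\delta+\frac{\delta^{-3k_0}}{\log(1/\epsilon)}\Big).
\]
It remains to choose $\delta=(\log(1/\epsilon))^{-1/(3k_0+1)}$.
\end{proof}

\subsection{Identification of the Limit}
The following two lemmas concern deterministic drifts.

\begin{lemm}\label{lem:rigid}
Let $b_n\in\mathcal B$ satisfy $F^\eta(b_n)-F^\eta(-b_n)\to0$ for every $\eta\in\mathcal H$. Then $V_{b_n}\to0$, and both $v_{b_n}dx$ and $v_{-b_n}dx$ converge weakly to the Lebesgue measure on $\T$.
\end{lemm}

\begin{proof}
The choice $\eta=0$ gives $V_{b_n}=-V_{-b_n}\to0$. Passing to a subsequence, we may assume that $v_{\pm b_n}dx$ converge to probability measures $\mu_\pm$ on $\T$ and that their primitives converge almost everywhere.

We first show that $\mu_+=\mu_-$, by the unique continuation argument of M.~Riesz \cite{Riesz}. We view $\mu=\mu_+-\mu_-$ as a periodic measure on $\R$. By assumption it vanishes on $(3/8,5/8)$. On this interval $\Delta_\alpha v_{\pm b_n}=0$, and so
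\[
\int_\R|x-x'|^{-1-\alpha}\mu(dx')=0,\quad x\in(3/8,5/8).
\]
Differentiating at $x=1/2$, we see that the finite measure $|x'-\frac12|^{-1-\alpha}\mu(dx')$ annihilates all polynomials in $(x'-\frac12)^{-1}$. This function is injective and bounded on the support of $\mu$. By the Weierstrass theorem, $\mu=0$.

It follows from \eqref{eq:defu} that $\nabla u_{b_n}$ and $\nabla u_{-b_n}$ converge, locally uniformly in $y>0$ and with all derivatives, to the same limit $\nabla u$. Here $u=x+P_y*\chi$, where $\chi$ is bounded and periodic, and $u_x=P_y*\mu_+$. Let $\Phi_n$ be the potential of $(u_{b_n},u_{-b_n})$ that vanishes for $y=0$. It is periodic in $x$, and $|\Phi_n|\leq Cy^{1-s}$ for $y\leq1$ by \eqref{eq:w}. Hence $\Phi_n$ converges to a periodic function $\Phi$ with the same bound, which satisfies \eqref{eq:Phi} and \eqref{eq:Phiid} with $U=u$. Thus there is equality in \eqref{eq:ineq}:
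\[
\Delta\Phi=-\frac sy|\nabla\Phi|.
\]
For every $\lambda>0$, the function $\Psi_\lambda=\lambda y^{1-s}/(1-s)$ solves the same equation. So $W=\Phi-\Psi_\lambda$ satisfies $|\Delta W|\leq s|\nabla W|/y$, and the strong maximum principle applies to $W$ and $-W$. The function $W$ is periodic and vanishes for $y=0$. As $y\to\infty$ we have $\nabla u\to(1,0)$ by \eqref{eq:poisson}, and therefore $\Phi/\Psi_1\to1$, uniformly in $x$. For $\lambda>1$ we get $W\to-\infty$, and hence $W\leq0$ everywhere. For $\lambda<1$ we get $W\geq0$ in the same way. Therefore $\Phi=\Psi_1$. By \eqref{eq:Phi} this means that $u_xu_y=0$ and $u_x^2-u_y^2=1$. Hence $u_x=1$, and $\mu_+$ is the Lebesgue measure.
\end{proof}

\begin{lemm}\label{lem:process}
Let $b_n$ be as in Lemma~\ref{lem:rigid}, and let $X^n$ solve \eqref{eq:SDE} with $b=b_n$. Then $\sup_{t\leq T}|X^n_t-x_0-L_t|\to0$ in probability for all $x_0$ and $T$.
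\end{lemm}

\begin{proof}
Let $b\in\mathcal B$, $\phi(x)=\int_0^xv_b\,dx'$, $\chi(x)=\phi(x)-x$ and $\rho=v_{-b}$. Denote by $X^x$ the solution started at $x$ and set $A^x=X^x-x-L$. By \eqref{eq:cell} we have $\Delta_\alpha\chi+b\chi'=V_b-b$. It\^o's formula gives
\begin{equation}\label{eq:A}
A^x_t=V_bt+\chi(x)-\chi(X^x_t)+M_t^x,
\end{equation}
where $M^x$ is a martingale with bracket $\int_0^t\int_\R(\Theta_r\chi(X^x_\tau))^2\nu(dr)d\tau$.

Let $0<|r|\leq1$. Divide $\T$ into intervals $I$ of equal length between $|r|$ and $2|r|$, and let $3I$ be the concentric interval of triple length. By Theorem~\ref{th:product},
\[
\int_\T(\Theta_r\phi)^2\rho\,dx\leq\sum_I\Big(\int_{3I}v_b\,dx\Big)^2\int_I\rho\,dx\leq Cr^2\sum_I\int_{3I}v_b\,dx\leq Cr^2.
\]
It follows that $\int_\T(\Theta_r\chi)^2\rho\,dx\leq C(r^2\wedge\|\chi\|_\infty^2)$ for all $r$. Since $\Delta_\alpha\rho-(b\rho)'=0$ and $b$ is smooth, $\rho$ is invariant for the process on $\T$. So \eqref{eq:A} and Doob's inequality yield
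\[
\int_\T\bbE\Big[\sup_{t\leq T}|A_t^x|^2\Big]\rho(x)dx\leq C\big(V_b^2T^2+\|\chi\|_\infty^2+T\|\chi\|_\infty^{2-\alpha}\big).
\]

For $b=b_n$ the right-hand side tends to zero by Lemma~\ref{lem:rigid}, because distribution functions that converge to a continuous limit converge uniformly. By the same lemma, for $\delta\in(0,1)$ the $\rho$-measures of $[x_0-\delta,x_0]$ and $[x_0,x_0+\delta]$ tend to $\delta$. These intervals therefore contain points $x_n^-$ and $x_n^+$, respectively, such that $\sup_{t\leq T}|A_t^{x_n^\pm}|\to0$ in $L^2(\bbP)$. For a smooth drift, $X_t^x$ is increasing in $x$. Hence
\[
|A_t^{x_0}|\leq\delta+|A_t^{x_n^-}|+|A_t^{x_n^+}|,
\]
and the lemma follows since $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trivial}]
Assume first that $b_n$ are symmetric random elements of $\mathcal B$ whose restrictions to $[-1/2,1/2]$ have range $\epsilon_n\to0$. Then $F^\eta(b_n)$ and $F^\eta(-b_n)$ have the same law. By Proposition~\ref{prop:variance}, their difference tends to zero in $L^2(\bP)$. Every subsequence has a further subsequence along which this convergence holds almost surely for all $\eta$ in a countable, uniformly dense subset of $\mathcal H$. Since $|F^{\eta_1}-F^{\eta_2}|\leq\|\eta_1-\eta_2\|_\infty$, it then holds for all $\eta\in\mathcal H$. Lemma~\ref{lem:process} gives the assertion in this case.

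In general, let $R>|x_0|$. We multiply $b_n$ by a fixed smooth function that equals one on $[-R,R]$ and vanishes outside $[-2R,2R]$, and we extend the product with period $16R$. After the scaling \eqref{eq:scaling} with $\lambda=16R$, these drifts are of the kind just treated. The corresponding solutions thus converge to $x_0+L$, and they agree with $X^n$ until they leave $[-R,R]$. For $\delta\in(0,1)$ we obtain
\[
\limsup_{n\to\infty}\,\bP\otimes\bbP\Big(\sup_{t\leq T}|X^n_t-x_0-L_t|>\delta\Big)\leq\bbP\Big(\sup_{t\leq T}|x_0+L_t|\geq R-1\Big).
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app}
We use the bounds $|K_0(x)|\leq C|x|^{s-1}$ and $|K_0'(x)|\leq C|x|^{s-2}$.

(i) Since $1+(s-1)p=\gamma p>0$ and $(2-s)p>1$, we have $K_0\in L^p$ and
\[
\|\Theta_zK_0\|_{L^p}^p\leq C\int_{|x|\leq3|z|}|x|^{(s-1)p}dx+C|z|^p\int_{|x|\geq2|z|}|x|^{(s-2)p}dx\leq C|z|^{\gamma p}.
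\]
By \eqref{eq:parametrix}, $S$ is supported in $[-2,2]$. Moreover,
\[
S=-D(K-K_0)-(D-D_1)K_0.
\]
The first term is smooth, because $K-K_0$ is smooth and bounded together with all its derivatives. The operator $D-D_1$ is the convolution with an odd integrable function, so the second term satisfies the same $L^p$ estimates as $K_0$. This proves the claim for $S$.

(ii) The integral vanishes for $|x|>2$. The region $|r|\leq|x|/2$ contributes at most
\[
C|x|^{s-2}\int_0^{|x|/2}r^{\gamma-s}dr=C|x|^{\gamma-1}.
\]
By the substitution $r=xt$, the remaining region contributes at most
\[
C|x|^{\gamma-1}\int_{|t|\geq1/2}|t|^{\gamma-1-s}\big(1+|1+t|^{s-1}\big)dt.
\]
The last integral is finite because $0<\gamma<s$.\qed

\end{document}
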